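# Perpetual Trapping of a Charged Thomas Oscillator in Weak and Strong Magnetic Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an analytical treatment of the charged Thomas oscillator in unidirectional and isotropic magnetic fields. Without damping, we prove that quasi-periodic invariant tori fill the whole unbounded velocity space, apart from a set of finite volume per period. The field need not be strong. The result holds for every nonzero isotropic field, and for every nonzero unidirectional field outside one explicit sequence. The exceptional volume is exponentially small in the field strength, and its tail decays exponentially in the square root of the gyration radius. Under weak damping $b$, at least a constant times $b^{-4/3}$ attracting limit cycles coexist. At fixed damping, a sufficiently strong unidirectional field removes all oscillations.

## I. INTRODUCTION

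The cyclically symmetric Thomas system is a standard example of chaos produced by feedback [1,2]. Vijayan and Das [3] interpreted its variables as the velocity of a charged particle and added a Lorentz force:

$$
\dot{\mathbf v}=-b\mathbf v+(\sin Y,\sin Z,\sin X)+c\,\mathbf v\times\mathbf e,\qquad \mathbf v=(X,Y,Z). \tag{1}
$$

Here $b$ is the damping and $c$ the field strength. The field is called *unidirectional* if $\mathbf e=(0,0,1)$ and *isotropic* if $\mathbf e=(1,1,1)$. For $b=0$, their simulations showed chaos in weak fields and quasi-periodic confinement in strong ones, which they described as an adiabatic trap. Analytical results exist for the uncharged system [4], but I know of no proof of trapping for Eq. (1).

Averaging followed by KAM theory is the classical route to exponentially small non-torus sets in compact regions [5,6]. Biasco and Chierchia obtained such estimates across separatrices for mechanical systems [7]. KAM theory at large amplitude is also an established way to prove boundedness for forced oscillators [8]. The closest physical picture is the stochastic web of a magnetized particle in a wave. That web has Bessel-function cells, and physical estimates predict that it narrows exponentially with distance [9].

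This paper proves a global estimate for Eq. (1), with no assumption that the field is strong. The main obstacle is that the averaged motion has an infinite grid of separatrices. Arbitrarily small differences between its saddle energies could open channels to infinity. We exclude such channels by showing that the actions of the saddle orbits either vanish exactly or alternate in sign.

Section II derives the map over one gyration. Section III proves the trapping theorem, and Section IV treats damping. The consequences and limitations are collected in Section V.

## II. MODELLING IN GYRATION COORDINATES

Let $c\ne0$, $\sigma=\operatorname{sgn}c$ and $\omega=|c|\,|\mathbf e|$. Positive constants $C,\kappa$, and the constants in $O(\cdot)$, may change from line to line. **They are independent of $c$ for $|c|\ge1$**, and may depend on $c$ otherwise. We first write the equations for $b=0$.

### 1. Unidirectional Magnetic Field

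Put $g(z)=c^{-1}\sin z$ and

$$X=\xi+g(z),\qquad \xi=r\cos\theta,\qquad Y=-\sigma r\sin\theta,\qquad Z=z.$$

Then

$$
\dot\xi=cY+\sin Y-g'(z)\sin(\xi+g),\qquad \dot Y=-c\xi,\qquad \dot z=\sin(\xi+g). \tag{2}
$$

With $w=\sin Y-g'\sin(\xi+g)$, this gives $\dot r=w\cos\theta$ and $\dot\theta=\omega-w\sin\theta/r$. For this geometry set

$$\beta=1/|c|,\qquad S(z)=|c|\sin g(z).$$

### 2. Isotropic Magnetic Field

Write the components of $\mathbf v$ as $z+r\cos\theta_j$, where $\theta_j=\theta+2\pi\sigma j/3$ and $j=0,1,2$ modulo 3. With $s_j=\sin(z+r\cos\theta_{j+1})$,

$$
\dot r=\tfrac23\sum_j s_j\cos\theta_j,\qquad 
\dot z=\tfrac13\sum_j s_j,\qquad 
\dot\theta=\omega-\tfrac{2}{3r}\sum_j s_j\sin\theta_j .
$$

For this geometry set $\beta=1$ and $S(z)=\sin z$.

### 3. The Map over One Gyration

In both geometries, $x=(r,z)$ satisfies

$$\dot x=\Phi(x,\theta),\qquad \dot\theta=\omega+\Theta(x,\theta)/r .$$

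The functions $\Phi,\Theta$ are finite sums of terms $a(z,\theta)e^{ir\cos(\theta-\theta_*)}$, with $a$ analytic and $\theta_*\in(\pi/6)\mathbb Z$. Bessel's integrals give the average over $\theta$:

$$
\langle\Phi\rangle=\beta\bigl(-J_1(r)S'(z),\;J_0(r)S(z)\bigr). \tag{3}
$$

Damping adds terms $O(b(|r|+|z|))$ to $\Phi$ and $\Theta$. The volume element is a constant multiple of $r\,dr\,d\theta\,dz$.

Set $\Lambda=\omega/\beta$. Thus $\Lambda=c^2$ in the unidirectional field and $\Lambda=\sqrt3|c|$ in the isotropic field. For a large integer $m$ define

$$
r_m=m\pi+\frac\pi4,\qquad p=r-r_m,\qquad 
\varepsilon=\frac{2\pi}{\Lambda}\sqrt{\frac{2}{\pi r_m}},\qquad 
\lambda=\frac{\log r_m}{\sqrt{r_m}} .
$$

We write $V_H=(-H_z,H_p)$ for a Hamiltonian vector field and $\phi_H^t$ for its flow.

**Lemma 1.** *Take a square of fixed size centred at $(r_m,2\pi l)$, where $l\in\mathbb Z$ and $|2\pi l|\le r_m$. Suppose that $m$ is large and $0\le b\,r_m^{3/2}\le1$. For $x(0)$ in a fixed complex neighbourhood of the square and $0\le\theta\le2\pi$,*

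$$
x(\theta)=x(0)+\frac1\omega\int_0^\theta\Phi(x(0),s)\,ds
+O\!\left(\frac{\log r_m}{\omega^2r_m}+\frac{b\,r_m}{\omega}\right). \tag{4}
$$

*The integral and its $x$-derivatives are $O(r_m^{-1/2})$. The return map to $\theta=0$ is analytic there, and*

$$
F=\mathrm{id}+\varepsilon\left[V_{H_0}+O\!\left(\lambda+b\,r_m^{3/2}/\beta\right)\right],
\qquad H_0=(-1)^m\sin p\;S(z). \tag{5}
$$

*Proof.* Divide the turn into twelve arcs at the points of $(\pi/6)\mathbb Z$. On each arc, let $U(x,\theta)$ be the $\theta$-primitive of $\Phi$ that vanishes at the midpoint. Absorb $e^{ip\cos(\theta-\theta_*)}$ into the amplitude. Van der Corput's lemma and integration by parts give

$$|U|+|D_xU|\le C\min\{r_m^{-1/2},\,(r_m d(\theta))^{-1}\},$$

where $d(\theta)$ is the distance to the ends of the arc. The integral of this bound is $O(r_m^{-1}\log r_m)$.

While the solution remains in a slightly larger complex domain, $dx/d\theta=O(1/\omega)$ and

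$$
\frac{d}{d\theta}\left(x-\frac U\omega\right)
=-\frac{D_xU}{\omega}\frac{dx}{d\theta}
+O\!\left(\frac1{\omega^2r_m}+\frac{b\,r_m}\omega\right).
$$

Integration gives $x(\theta)-x(0)=O(\omega^{-1}r_m^{-1/2})$, so the solution does remain in that domain. Replacing $x(\theta)$ by $x(0)$ in $U/\omega$ costs $O(\omega^{-2}r_m^{-1})$, which proves (4).

Equation (5) follows from (3) and the asymptotics $J_\nu(r)=\sqrt{2/(\pi r)}\cos(r-\nu\pi/2-\pi/4)+O(r^{-3/2})$, valid in complex strips. ∎

Call $c\neq0$ **admissible** if the field is isotropic, or if it is unidirectional and $2/(\pi c)\notin\mathbb Z$. Differentiation shows that $S$ and $S'$ then have only simple real zeros. Hence all critical points of $H_0$ are nondegenerate. Every $|c|\ge1$ is admissible, and the corresponding functions $S$, together with their limits $\pm\sin z$, form a compact family.

## III. DYNAMICS WITHOUT DAMPING ($b=0$)

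The flow now preserves volume and commutes with $z\mapsto z+2\pi$. We write $\operatorname{vol}$ for volume within one period $0\le z<2\pi$, a region of infinite volume. A *quasi-periodic torus* is a smooth compact invariant two-torus in $\mathbb R^3$ on which the flow is smoothly conjugate to an irrational linear flow.

**Theorem 1.** *Let $b=0$ and let $c$ be admissible. There is a measurable invariant set $\mathcal N_c$, periodic in $z$, such that every point outside $\mathcal N_c$ lies on a quasi-periodic torus, and*

$$
\operatorname{vol}\bigl(\mathcal N_c\cap\{r\ge R\}\bigr)\le C\exp\bigl(-\kappa\Lambda\sqrt{1+R}\bigr)
\qquad\text{for all }R\ge0. \tag{6}
$$

*In particular, $\operatorname{vol}\mathcal N_c<\infty$. As $|c|\to\infty$, this volume is $O(e^{-\kappa c^2})$ in the unidirectional field and $O(e^{-\kappa|c|})$ in the isotropic field.*

### 1. Invariant Circles of Near-Identity Maps

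A *Diophantine circle* is a smooth invariant circle on which a map is smoothly conjugate to a Diophantine rotation. We use two known results.

**(A) Interpolation** [6,10; see also 11]. Let $F=\mathrm{id}+\varepsilon V$ be real-analytic and area preserving, with $V$ bounded on a fixed complex neighbourhood of a rectangle. For small $\varepsilon$ there is a real-analytic $H$, on a smaller fixed neighbourhood, with

$$V_H=V+O(\varepsilon),\qquad |F-\phi_H^\varepsilon|\le C\varepsilon e^{-\kappa/\varepsilon}.$$

The constants depend only on the domains and the bound on $V$. The version for analytic families applies to a single map by scaling its generating function.

**(B) KAM theorem with measure estimate** [12]. There are absolute constants $k_0,\mu_0,C$ with the following property. Let $\nu$ be real-analytic on the complex disc $|y|<3$, with $|\nu'-1|\le\frac12$. Let a smooth exact area-preserving map on $\mathbb T\times[-2,2]$ be within $\mu\le\mu_0$ of $(\varphi,y)\mapsto(\varphi+\nu(y),y)$ in $C^{k_0}$. Then Diophantine circles that are graphs over $\varphi$ cover $\mathbb T\times[-1,1]$ up to area $C\sqrt\mu$.

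**Lemma 2.** *Let $H_0$ be real-analytic on a complex neighbourhood $\mathcal U$ of a compact rectangle $W$. Assume that its real critical points are nondegenerate and that its period is nonconstant on every family of closed orbits. Then there are $K,C,\eta>0$ with the following property.*

*Let $H$ be real-analytic with $|H-H_0|\le\eta$ on $\mathcal U$. Let $0<\rho\le\varepsilon\le\eta$, and let $W'\subset W$ be a rectangle. Suppose that $F$ is real-analytic and area preserving, with $|F-\phi_H^\varepsilon|\le\rho^K$ on the complex $\rho$-neighbourhood of $W'$. Then Diophantine circles of $F$ cover the union of the closed orbits of $H$ in $W'$, up to area $C\rho$.*

*Proof. Step 1: twist.* Closed orbits that enclose the same critical points belong to one family, so the number of families is bounded. Let $T(h)$ be the period in a family, as a function of the energy.

Near a saddle with value $h_i$, use analytic Morse coordinates $H=h_i+uv$. The area form is $\sum a_{jl}u^jv^l\,du\wedge dv$, where we may take $a_{00}>0$. Put $e=h-h_i$. Termwise integration gives the passage time between fixed transversals as

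$$-\Bigl(\sum_j a_{jj}e^j\Bigr)\log|e|+\text{a bounded analytic function of }e.$$

Its second derivative is $a_{00}e^{-2}+O(|e|^{-1})$. The times between passages have bounded derivatives. All these bounds are uniform in $H$.

Consequently there is a fixed $e_0>0$ such that $T''\ge1$ on every orbit that makes a passage with $|e|\le e_0$. These orbits form boundedly many energy intervals. On each interval, the set where $|T'|<\rho^2$ has length at most $2\rho^2$.

The remaining orbits stay away from the saddles. Their periods are uniformly close to those of $H_0$ on finitely many complex discs, provided that near an extremum we measure energy from the critical value. By Hurwitz's theorem, $T'$ is a monic polynomial of bounded degree times a function bounded away from zero on each disc.

Thus, for some fixed $K_1$, we have $|T'|\ge\rho^{K_1}$ outside a set of energies of measure $C\rho^2$. Discard that set, and also all energies within $\rho^2$ of a critical value. Area equals $\int T\,dh$, and $T$ has only logarithmic singularities. The discarded area is therefore $O(\rho^2\log(1/\rho))$.

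*Step 2: action-angle coordinates.* On a retained orbit,

$$|\nabla H|\ge\kappa\rho,\qquad \kappa\le T\le C\log(1/\rho).$$

Parametrize nearby orbits by $\phi_H^{T(h)\varphi/2\pi}(x(h))$, with $x(h)$ on a normal segment, and define $J$ by $dJ=T\,dh/2\pi$. Gronwall's inequality bounds the derivative of the flow by $e^{CT}\le\rho^{-C}$.

The analytic implicit function theorem and Cauchy's estimates now give a number $d=\rho^{K_2}$, with $K_2$ independent of $K$, having the following properties. The coordinates are analytic for $|\operatorname{Im}\varphi|\le d$ and $|J-J_0|\le d$, where $J_0$ labels the retained orbit. In these coordinates,

$$F(\varphi,J)=(\varphi+\nu(J),J)+O(\rho^K/d),\qquad \nu=2\pi\varepsilon/T,$$

with $|\nu'(J_0)|\ge d$ and $|\nu'|,|\nu''|\le1/d$. The lower bound uses Step 1 and $\varepsilon\ge\rho$.

*Step 3: reduction to (B).* Choose $\ell\in[d^3/2,d^3]$ so that $N=(\ell|\nu'(J_0)|)^{-1}$ is an integer. Then $N\le2d^{-4}$. Set $y=\pm(J-J_0)/\ell$, with the sign of $\nu'(J_0)$. On $|y|<3$ we have $\partial_y(N\nu)=1+O(d)$.

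Unperturbed orbits that start within complex distance $d/8$ of $\mathbb T\times[-2,2]$ keep $|\operatorname{Im}\varphi|<d/2$ for $N$ steps. Over these steps the perturbation accumulates to $O(N\rho^K/d)$ in $J$ and $O(N^2\rho^K/d^2)$ in $\varphi$. By Cauchy's estimates, $F^N$ is within $C\rho^Kd^{-10-k_0}$ of its integrable part in $C^{k_0}$. For large $K$, this is at most $\rho^2$.

The map $F$ is exact because it preserves area on a simply connected domain. Result (B) therefore covers all but a fraction $C\rho$ of the annulus $|y|\le1$ by Diophantine circles of $F^N$.

Such a circle $\Gamma$ meets $F(\Gamma)$ by exactness. Both are minimal sets of $F^N$, so they coincide. On $\Gamma$, the map $F$ commutes with the Diophantine rotation $F^N$, and is therefore itself a Diophantine rotation. Finally, cover the retained orbits by these annuli with bounded overlap and add the losses. ∎

The function $H_0$ in (5) satisfies the period hypothesis. Each of its maximal families of closed orbits ends at a separatrix, where the analytic period function diverges. By compactness, the constants of Lemma 2 are uniform for $|c|\ge1$.

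### 2. Saddle Energies at Large Radius

The zero set of $H_0$ is the grid formed by the lines $p\in\pi\mathbb Z$ and $S(z)=0$. Its cells alternate in sign, and its vertices are saddles. Let $n$ be the number of rows of cells between $z=0$ and $z=\pi$. Then $n=1$ in the isotropic field, and $n=1+2\lfloor1/(\pi|c|)\rfloor$ in the unidirectional field. We work on

$$W=\{|p|,|z|\le(n+4)\pi\}.$$

The return map preserves the flux form $(\omega r+\Theta(x,0))\,dr\wedge dz$. A change $q=p+O(1/r_m)$, obtained by integrating this density in $p$, turns the form into $\omega r_m\,dq\wedge dz$ and preserves estimate (5). Result (A) then gives

$$
H=H_0+o(1),\qquad |F-\phi_H^\varepsilon|\le C\varepsilon\delta,\qquad \delta=e^{-\kappa/\varepsilon}, \tag{7}
$$

as $m\to\infty$.

By the implicit function theorem, a fixed neighbourhood of each vertex contains exactly one saddle of $H$ and one fixed point of $F$. They are $O(\delta)$ apart. The fixed point lies on a periodic orbit $\gamma$. Define its action by $A(\gamma)=\oint_\gamma\alpha$, where

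$$
\alpha=-\cos Z\,dX-\cos X\,dY-\cos Y\,dZ+\tfrac c2|\mathbf v_\perp|^2\,\mathbf e\cdot d\mathbf v
$$

and $\mathbf v_\perp$ is the component perpendicular to $\mathbf e$. Taking the curl shows that $d\alpha$ is the flux form of Eq. (1).

**Lemma 3.** *The orbits at vertices with $z\in\pi\mathbb Z$ have zero action. The additive constant of $H$ can be chosen so that every saddle value at a vertex in $W$ equals*

$$A(\gamma)/M+O(\delta),$$

*where $M$ is the same for all these saddles and $|M|\asymp\beta\sqrt{r_m}$.*

*Proof.* For an integer $j$, the inversion $\mathbf v\mapsto2j\pi\mathbf e-\mathbf v$ commutes with the flow and sends $\alpha$ to $-\alpha$. In gyration coordinates it is $(r,\theta,z)\mapsto(r,\theta+\pi,2j\pi-z)$. By (4) and uniqueness of the fixed point, it maps the orbit at a vertex with $z=j\pi$ to itself, preserving orientation. Hence $A=-A$.

Join two fixed points by a path $L$ in the section. The form $d\alpha$ vanishes on the surface swept out by $L$ during one turn. By Stokes' theorem, the difference of their actions is $\int_{F(L)-L}\alpha$. This equals a constant of size $\omega r_m$ times $\int_{F(L)-L}q\,dz$.

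For the map $\phi_H^\varepsilon$ and two critical points of $H$, the last integral is $-\varepsilon$ times the difference of their energies. By (7), passing to $F$ changes it by $O(\varepsilon\delta)$. Since $\omega r_m\varepsilon\asymp\beta\sqrt{r_m}$, the claim follows. ∎

This determines all vertex energies when $n=1$.

### 3. Unidirectional Magnetic Field of Low Strength

When $|c|<1/\pi$ there are further grid lines $z=z_*$, on which $g(z_*)=k\pi$ with $k\ne0$. Admissibility gives $g'(z_*)\ne0$. The symmetry argument does not apply on these lines, so we compute the action. In this subsection $c$ is fixed.

**Lemma 4.** *The orbit at the vertex $(r_m,z_*)$ has action*

$$
A=(-1)^{m+k}\,\frac{\pi kc}{3\sqrt2\,|c|^3}\,\bigl(\mathcal I+o(1)\bigr)\,r_m^{-3/2},
$$

*where*

$$
\mathcal I=\int_0^\infty f(s)^3\,ds,\qquad 
f(s)=\int_s^\infty\frac{\sin(u-\pi/4)}{\sqrt u}\,du .
$$

*Proof. Step 1: deformation to a symmetric problem.* Put $\zeta=z-z_*$ and write $g=k\pi+g'(z_*)\zeta+Q(\zeta)$. Since $g''=-g$, we have $Q=-k\pi\zeta^2/2+O(\zeta^3)$. In Eq. (2), replace $g$ by

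$$g_\tau=k\pi+g'(z_*)\zeta+\tau Q(\zeta),\qquad 0\le\tau\le1.$$

The proof of Lemma 1 uses only local analyticity of $g$, so it applies uniformly in $\tau$. We obtain a smooth family of periodic orbits $\gamma_\tau$, through fixed points $x_\tau=(r_m,z_*)+O(\lambda)$.

A primitive of the flux form is

$$\alpha_\tau=\bigl[\tfrac c2(\xi^2+Y^2)-\cos Y\bigr]d\zeta-\cos(\xi+g_\tau)\,dY .$$

For $\tau=1$ it differs from $\alpha$ by an exact form. For $\tau=0$, the inversion $(\xi,Y,\zeta)\mapsto-(\xi,Y,\zeta)$ gives zero action, as in Lemma 3.

The tangent to an orbit lies in the kernel of $d\alpha_\tau$. Hence only the explicit dependence on $\tau$ contributes to the derivative of the action. Using (2),

$$
\frac{dA}{d\tau}=\oint Q\sin(\xi+g_\tau)\,dY=-c\oint\xi Q\,d\zeta
=c\oint_{\gamma_\tau}\Bigl(-\frac{k\pi}6\zeta^3+O(\zeta^4)\Bigr)d\xi. \tag{8}
$$

*Step 2: shape of the orbit.* Define

$$\zeta_*(\theta)=\frac{(-1)^k}{\omega}\int_0^\theta\sin(r_m\cos s)\,ds .$$

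This function is odd and $2\pi$-periodic, and $\zeta_*(\pi-\theta)=\zeta_*(\theta)$. Stationary phase gives

$$\int_0^{\pi/2}\sin(r\cos s)\,ds=\sqrt{\frac{\pi}{2r}}\,\sin(r-\pi/4)+O(1/r),$$

so $\zeta_*(\pi/2)=O(1/r_m)$. Estimating the integral from $\pi/2$ as in Lemma 1 gives

$$
|\zeta_*(\theta)|\le C\min\{r_m^{-1/2},(r_m|\sin\theta|)^{-1}\}. \tag{9}
$$

By (4), along $\gamma_\tau$,

$$\zeta(\theta)=\zeta(0)+\zeta_*(\theta)+O(r_m^{-1}\log r_m).$$

For $\tau=0$, symmetry gives $\zeta(\pi)=-\zeta(0)$, so $\zeta(0)=O(r_m^{-1}\log r_m)$. Along $\gamma_0$ we therefore have

$$\int|\zeta|\,d\theta=O(r_m^{-1}\log r_m),\qquad \int\zeta^2d\theta=O(r_m^{-3/2}).$$

To control $\zeta(0)$ for other $\tau$, let $u(\theta)$ be the difference between the solutions for parameters $\tau$ and $0$ that both start at $x_0$. With $\zeta$ evaluated on $\gamma_0$, it satisfies $u'=O(|u|+|\zeta|)$. Gronwall's inequality gives

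$$\sup|u|+\int|u'|\,d\theta=O(r_m^{-1}\log r_m).$$

Its $z$-component satisfies the sharper equation

$$u_z'=\omega^{-1}D_x\Phi_z(x_0,\theta)\,u+O\bigl(r_m^{-1/2}|u|+\zeta^2+|\zeta|/r_m\bigr),$$

where $\Phi_z$ is the $z$-component of $\Phi$ at $\tau=0$. The coefficient of $u$ has a primitive of size $O(r_m^{-1/2})$. Integration by parts gives $u_z(2\pi)=O(r_m^{-3/2}\log r_m)$.

Thus the $z$-component of $(F_\tau-\mathrm{id})/\varepsilon$ is $O(\lambda^2)$ at $x_0$, and it vanishes at $x_\tau$. By (5), its gradient between these points is $(O(\lambda),\pm S'(z_*)+O(\lambda))$. Their $z$-coordinates therefore differ by $O(\lambda^2)$. We conclude that

$$\zeta=\zeta_*+O(\lambda^2)\quad\text{on every }\gamma_\tau .$$

*Step 3: the limit.* Insert this estimate and $d\xi/d\theta=-r_m\sin\theta+O(1)$ into (8). By (9), all errors are $O(r_m^{-2}\log^6r_m)$. The symmetries of $\zeta_*$ and the substitution $s=r_m(1-\cos\theta)$, for $0\le\theta\le\pi/2$, give

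$$\frac{dA}{d\tau}=\frac{2\pi kc}{3}\int_0^{r_m}\zeta_*^3\,ds+o(r_m^{-3/2}).$$

The Fresnel integrals give $f(0)=0$. Hence, for fixed $s$,

$$(-1)^{m+k}\sqrt{r_m}\,\zeta_*\longrightarrow \frac{f(s)}{\sqrt2\,\omega}.$$

By (9), the left side is bounded by $C\min(1,s^{-1/2})$. Dominated convergence and integration in $\tau$ finish the proof. ∎

**Lemma 5.** $\mathcal I=\dfrac{\sqrt\pi}{4}\,(\pi-\sqrt3)>0$.

*Proof.* Let $f_1(s)=\int_s^\infty u^{-1/2}\cos(u-\pi/4)\,du$. Then

$$f_1+if=\sqrt\pi\,P,\qquad P(s)=\operatorname{erfc}(e^{-i\pi/4}\sqrt s).$$

Integration by parts gives $\mathcal I=-3\int_0^\infty sf^2f'\,ds$. A primitive of $-sf'$ is $-\sqrt s\cos(s-\pi/4)-f_1/2$. Further integrations by parts, with vanishing boundary terms, give

$$
\mathcal I=3\int_0^\infty f\cos2s\,ds-\frac32\int_0^\infty f^2f_1'\,ds. \tag{10}
$$

By the Fresnel integrals, the first term is

$$\frac32\int_0^\infty\frac{\sin2s\,\sin(s-\pi/4)}{\sqrt s}\,ds=-\frac{\sqrt{3\pi}}4 .$$

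For the second term, use the Gaussian identity

$$
\frac{2a_2}{\sqrt\pi}\int_0^\infty\operatorname{erfc}(a_1u)^2e^{-a_2^2u^2}du
=1-\frac4\pi\arctan\frac{a_1}{a_2}+\frac2\pi\arcsin\frac{a_1^2}{a_1^2+a_2^2}.
$$

For positive $a_1,a_2$ it follows by differentiating in $a_1$. Continue it analytically to $a_1=e^{-i\chi}$, $a_2=e^{i\chi}$, and let $\chi\uparrow\pi/4$.

The arctangent has real part $\pi/4$. The arcsine has argument $\frac12-\frac i2\tan2\chi$, so its real part tends to zero. The integrand on the left is dominated by $C(1+u)^{-2}$. Hence

$$\operatorname{Re}\int_0^\infty P^2\bar P'\,ds=0 .$$

Now

$$\pi^{3/2}\operatorname{Re}(P^2\bar P')=(f_1^3/3+f_1f^2)'-2f^2f_1',$$

and $f_1(0)=\sqrt\pi$. Therefore $\int_0^\infty f^2f_1'\,ds=-\pi^{3/2}/6$. Substitution into (10) proves the lemma. ∎

### 4. Confinement at Large Radius

By Lemma 3, the saddle values on the lines $z\in\pi\mathbb Z$ are $O(\delta)$. By Lemmas 3–5, those on every other horizontal grid line have size of order $r_m^{-2}\gg\delta$ and alternate in sign.

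Take $h>C\delta$. Since $H$ is close to $H_0$, the set $\{H\ge h\}$ can pass from one positive cell to another only through a common corner whose saddle value is at least $h$. There is no such passage on a line $z\in\pi\mathbb Z$. By alternation, each cell has at most one passage to the row above and at most one to the row below.

A connected component therefore occupies a chain with at most one cell in each of $n$ consecutive rows. The same holds for $\{H\le-h\}$. It follows that every regular level curve with $|H|>C\delta$ that meets $[0,\pi]\times[0,2\pi]$, or a small neighbourhood of it, is closed and lies in $W$.

The set $|H|\le C\delta$ has area $O(\delta\log(1/\delta))$. Apply Lemma 2 with $\rho=\delta^{1/K}$. For all $m\ge m_0$, Diophantine circles cover the part

$$r_m\le r\le r_{m+1},\qquad 0\le z\le2\pi$$

of the section, up to area $Ce^{-\kappa\Lambda\sqrt{r_m}}$.

Each circle sweeps out an invariant torus. The Diophantine condition lets us solve the cohomological equation that makes the return time constant, so the torus is quasi-periodic.

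The flux density is $O(\omega r_m)$ and the return time is $O(1/\omega)$. The uncovered part of the section therefore sweeps out volume at most

$$
C\,r_m\,e^{-\kappa\Lambda\sqrt{r_m}} \tag{11}
$$

in one turn. Every point at large radius reaches the section within one turn, while $r$ changes by $o(1)$. Summing (11) proves (6) for all $R$ beyond a fixed radius $R_1$.

For fixed $c$, or for $1\le|c|\le c_1$, the cylinder $r\le R_1$ is absorbed into the constant in (6). It remains to treat this cylinder for large $|c|$.

### 5. Strong Fields at Bounded Radius

Use Cartesian coordinates $(r\cos\theta,r\sin\theta,z)$ on a fixed larger cylinder, and put $I=r^2/2$. Call a vector field *symmetric* if it is real-analytic, divergence free, odd, and $2\pi$-periodic in $z$.

If $w$ is symmetric, its rotational average moves $(I,z)$ with the Hamiltonian

$$H_w(I,z)=\int_0^I\langle w\rangle_z\,dI .$$

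This function is analytic across $I=0$, vanishes there, and is odd and periodic in $z$. In particular, $H_w=0$ if $w$ is independent of $z$.

We first bring the system to the form

$$
\partial_\theta+\Lambda^{-1}w,\qquad H_w=\pm rJ_1(r)\sin z+O(1/\omega), \tag{12}
$$

with $w$ symmetric and bounded on a fixed complex neighbourhood. In the isotropic field, it suffices to divide by $\omega$ and use (3).

In the unidirectional field, dividing (2) by $\omega$ gives $\partial_\theta+\omega^{-1}w_1+\omega^{-2}w_2$. In the coordinates $(\xi,Y,z)$,

$$w_1=(\sin Y,0,\sin\xi),\qquad w_2=\sigma(-\cos z\sin\xi,\,0,\,\sin z\cos\xi)+O(1/\omega).$$

One averaging step replaces $w_1$ by its average. Since $H_{w_1}=0$, that average has the form $\Omega(I)\partial_\theta$. The new terms of order $\omega^{-2}$ are symmetric and independent of $z$, so they do not affect the Hamiltonian.

Now divide the field by $1+\Omega/\omega$ and replace $I$ by $\int_0^I(1+\Omega/\omega)\,dI$. This restores the standard volume and yields (12), because $H_{w_2}=\sigma rJ_1(r)\sin z+O(1/\omega)$.

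Next apply Neishtadt's iteration [6] to (12). A step removes the part $\tilde w$ of zero rotational average using the time-one map of the generator

$$\pm\frac1{2\pi}\int_0^{2\pi}t\,(e^{t\partial_\theta})^*\tilde w\,dt .$$

This generator is symmetric, so symmetry is preserved. Shrinking the complex domain by $s$ multiplies the remainder by $O(1/(\Lambda s))$. With $s=C/\Lambda$, we can halve the remainder $\lfloor\kappa\Lambda\rfloor$ times. The result is

$$\partial_\theta+\Lambda^{-1}\bar w+O(\delta),\qquad \delta=e^{-\kappa\Lambda},$$

where $\bar w=\langle w\rangle+O(1/\Lambda)$ is symmetric and rotation invariant.

For the field without the remainder, use $\int_0^I\dot\theta\,dI$ as the new coordinate $I$. Its return map is then exactly $\phi_H^{2\pi/\Lambda}$, where $H$ is $H_{\bar w}$ in that coordinate. Since $\dot\theta$ is even in $z$, the function $H$ is still odd and periodic in $z$, and it vanishes at $I=0$.

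The limit $\pm rJ_1(r)\sin z$ satisfies the hypotheses of Lemma 2 in the variables $(I,z)$. Indeed, the zeros of $J_0$ and $J_1$ are simple, and each cell is bounded by separatrices. By symmetry, all saddles of $H$ lie on $z\in\pi\mathbb Z$ and have value zero. Hence the regular level curves with $|H|\ge C\rho$ are closed within single cells. They lie in $I\ge3\rho$, because $|H|\le CI$.

On the complex $\rho$-neighbourhood of $I\ge3\rho$, the remainder changes the return map and its flux density by $O(\delta/\rho)$. A correction of $I$ of that size makes the true return map area preserving. Lemma 2 now applies with $\rho=\delta^{1/(K+2)}$.

The uncovered area, including $\{|H|<C\rho\}$, is $O(\rho\log(1/\rho))$. The uncovered volume in $r\le R_1$ is therefore $O(e^{-\kappa\Lambda})$. Take $\mathcal N_c$ to be the complement of all the tori constructed and their translates. Together with (11), this proves Theorem 1. ∎

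## IV. DYNAMICS WITH DAMPING ($b>0$)

**Theorem 2.** *(i) Let $c$ be admissible and $0<b\le\kappa\beta$. Then Eq. (1) has at least $\kappa(\beta/b)^{4/3}$ distinct hyperbolic attracting limit cycles.*

*(ii) In the unidirectional field, the origin is globally exponentially stable whenever $|c|>1$ and $b|c|>4$.*

### 1. Weak Damping in Either Field

Choose a small fixed $\eta$ and put $R=(\eta\beta/b)^{2/3}$. This is large when $b/\beta$ is small. Consider the pairs $(m,l)$ with

$$R/2\le r_m\le R,\qquad |2\pi l|\le R/2 .$$

There are at least $\kappa R^2$ of them. For each pair, Lemma 1 gives

$$(F-\mathrm{id})/\varepsilon=V_{H_0}+O(\eta+\lambda),$$

also in $C^1$ by Cauchy's estimates.

Choose a nondegenerate extremum of $H_0$ with $p=\pi/2$ and $2\pi l<z<2\pi l+\pi$. The map $F$ has a fixed point near it. At the extremum, $DV_{H_0}$ has nonzero imaginary eigenvalues. The multipliers of the fixed point are therefore a nonreal conjugate pair.

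The divergence of Eq. (1) is $-3b$. By Liouville's formula, the product of the multipliers is $e^{-3bT}$, where $T$ is the period of the orbit. Each multiplier thus has modulus $e^{-3bT/2}<1$. Each of these cycles meets the section once, so different pairs give different cycles. This proves (i). ∎

### 2. Strong Unidirectional Magnetic Field

Put $u=1/|c|<1$ and $a=2bu+u^2$, and define

$$\mathcal L=\frac{\xi^2+Y^2+az^2}{2}+\frac{1-\cos Y}{c}.$$

This function is bounded above and below by positive multiples of $|\mathbf v|^2$. Differentiating along Eq. (1) gives

$$
\dot{\mathcal L}=\xi\,(-b\xi-bg+bzg'-g'\sin X)-bY\Bigl(Y+\frac{\sin Y}c\Bigr)+az(-bz+\sin X).
$$

Use $|g|\le u|z|$, $|g'|\le u$ and $|\sin X|\le|\xi|+u|z|$. Then

$$
\begin{aligned}
\dot{\mathcal L}&\le-(b-u)(\xi^2+az^2)+2a|\xi z|-b(1-u)Y^2\\
&\le-(b-u-\sqrt a)(\xi^2+az^2)-b(1-u)Y^2 .
\end{aligned}
$$

Since $b>4u$ and $(b-u)^2-a=b(b-4u)$, the right side is negative definite. This proves (ii). ∎

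## V. RESULTS AND DISCUSSION

Theorem 1 replaces the finite-time numerical evidence of [3] by confinement for all time, and extends it to weak fields. For $b=0$ and admissible $c$, it has three direct consequences.

1. **Trapped motion has density one.** A ball of radius $L\ge1$ meets $O(L)$ periods. The fraction of its points that are not on quasi-periodic tori is therefore $O(L^{-2})$, however weak the fixed field is.

2. **Chaos occupies finite volume per period.** On a quasi-periodic torus the two tangential Lyapunov exponents vanish, and volume preservation makes the third vanish. All points with a positive exponent therefore lie in $\mathcal N_c$ and obey (6).

3. **Transverse runaway has measure zero.** Modulo $z\mapsto z+2\pi$, the invariant set $\mathcal N_c$ has finite volume, so Poincaré's recurrence theorem applies to it. Orbits on the tori are recurrent as well. Hence the initial conditions with $r(t)\to\infty$ form a null set.

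The tori also account for the dependence on initial conditions reported in [3]: the conservative system has a large family of invariant tori, none of which attracts. With damping, a strong field affects the two geometries differently. In the isotropic field, the lower bound $\kappa b^{-4/3}$ on the number of cycles is uniform for $|c|\ge1$. In the unidirectional field the bound is $\kappa(b|c|)^{-4/3}$, and for $|c|>1$ no cycle survives once $b|c|>4$.

The results have some limits. The variables are velocities, so the confinement is in velocity space. The constants have not been evaluated, and the theorems do not locate the numerical transitions near $c=2$ and $c=0.97$ reported in [3]. We do not prove that $\mathcal N_c$ contains chaotic or unbounded orbits. The unidirectional values $c=\pm2/(j\pi)$, $j=1,2,\dots$, where $H_0$ is degenerate, are not treated. Every nonzero rational $c$ is admissible.

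## VI. CONCLUSION

For every admissible field strength, the undamped charged Thomas oscillator is quasi-periodic and permanently trapped outside a set of finite volume per period. That volume is exponentially small in strong fields. Inversion symmetry closes the separatrix cells in the isotropic field and in unidirectional fields with $|c|>1/\pi$. In weaker unidirectional fields, the alternating saddle actions prevent the cells from joining into escape channels. Under weak damping, the same cells carry at least of order $b^{-4/3}$ coexisting attracting cycles.
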